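\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{Two-loop mixing of chromoelectric and chromomagnetic gluons\\
in Yang-Mills thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the interaction between the Polyakov loop and a weak chromomagnetic
field in hot Yang-Mills theory at two loops. The result is in closed form, for
arbitrary Polyakov loop and any simple gauge group. For SU(3) it fixes, at weak
coupling, all the coefficients of the mixing potential that the center and scale
symmetries leave open, and the leading one is negative. The one-loop mixing is
scale invariant, so the two-loop term gives the leading dependence of the
magnetic trace anomaly on the Polyakov loop.
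\end{abstract}

\section{Magnetic gluons and the Polyakov loop}

The static magnetic gluons of hot Yang-Mills (YM) theory are strongly coupled at
the scale $g^2T$, however small $g$ is~\cite{Linde}. Their condensate has been
estimated as $\langle H\rangle=c_H(g^2T)^4$~\cite{Agasian}. The electric sector
is described by the thermal Wilson line $L$ and its trace $\Phi=\tr L/N$.
Sasaki, Mishustin and Redlich~\cite{Sasaki,SMR} couple the two sectors of the
SU(3) theory through a dilaton $\chi^4\propto H$ and the
potential~\cite{Sannino}
\begin{equation}
V_{\rm mix}=\chi^4\left(G_1\bar\Phi\Phi+G_2(\Phi^3+\bar\Phi^3)+\cdots\right).
\label{ansatz}
\end{equation}
Symmetry does not determine the $G_i$. These authors keep $G_1$, fit it to a
positive value, and postulate a matching to the three-dimensional theory. They
find a magnetic term of order $g^4T^4$ in the interaction measure
$I=\mathcal E-3P$, and relate it to the plateau of $I/T^2$ at $2$--$4\,T_c$.

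Much has been derived from the YM action itself. The equilibrium pressure,
including its magnetic part, is now complete through order $g^6$~\cite{g6}, but
this expansion is tied to $\Phi\simeq1$. For general $\Phi$ the coupling to the
magnetic field is known at one loop~\cite{DO,MRS}. At two loops it is known for
$\Phi=1$~\cite{LS}, and the potential for general $\Phi$ is known in zero
field~\cite{Belyaev,DGK}. A two-loop SU(2) potential with both backgrounds was
given in~\cite{BS}. As we understand it, that expression is the zero-field
combination of one-loop sums with Landau levels inserted. The sunset graphs in a
field contain further terms, which we evaluate below.

We obtain the two-loop mixing for general $\Phi$, as a function of
gauge-invariant variables. This is the order that the trace anomaly requires,
since the one-loop mixing does not break scale invariance.

\section{Mixing potential}

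We use the action $F^a_{\mu\nu}F^a_{\mu\nu}/4g^2$ and a constant field
$F_{12}=B$ in the Cartan subalgebra. Let $\Omega(T,q,B)$ be the free-energy
density at fixed magnetic flux, with the spatial averages of the characters of
$L$ constrained to equal those of $e^{2\pi iq}$. Thus $q$ labels the eigenvalues
of the Wilson line, and flux quantization protects $B$ from renormalization. We
expand around the homogeneous configuration, with $B$ small compared with the
squared masses of the charged modes. The term of order $B^2$ in $\Omega$ is our
$V_{\rm mix}$.

Color labels $i=1,2,3$ run over an orthonormal basis of root vectors and Cartan
generators, with $\alpha_i=0$ for the latter. A mode has charge and signed mass
\begin{equation}
e_i=\alpha_i\cdot B,\qquad m_i=2\pi T(n_i+q_i),\qquad q_i=\alpha_i\cdot q ,
\end{equation}
and $\sum_ie_i^2=C_AB^2$. We need the following functions of period one, given
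here for $0<q<1$:
\begin{gather}
\ell(q)=2\ln\frac{\bar\mu}{4\pi T}-\psi(q)-\psi(1-q),\qquad
S_{-k}(q)=\zeta(k+1,q)+(-1)^k\zeta(k+1,1-q)\quad(k\ge1),\nonumber\\
S_1=1-2q,\qquad S_2=q(1-q)-\tfrac16,\qquad S_3=-\tfrac13q(1-q)(1-2q).
\end{gather}
At $q=0$ the static mode is omitted. Then the $S_k$ with odd $k$ vanish,
$S_2=-\frac16$, $S_{-2}=2\zeta(3)$ and $\ell=2\ln(\bar\mu e^{\gamma}/4\pi T)$.

With the $\overline{\rm MS}$ coupling $g=g(\bar\mu)$ and $\ell_i=\ell(q_i)$, our
result is
\begin{equation}
\boxed{\;V_{\rm mix}=\frac{B^2}{2g^2}
-\frac1{(4\pi)^2}\sum_ie_i^2\,\frac{11\ell_i+1}{6}
+\frac{g^2}{(4\pi)^4}\Big[\sum_{1,2,3}|f_{123}|^2\,w-\frac{341}{36}C_A^2B^2\Big]\;}
\label{main}
\end{equation}
where $f_{123}$ are the structure constants, $F_k=S_{-k}(q_1)S_k(q_2)$, and
\begin{equation}
w=\left(\tfrac23e_1^2+7e_1e_2\right)(\ell_1+\ell_2)
+\tfrac13e_1^2\left(-2F_{-1}+7F_1-7F_2-5F_3\right)
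-\tfrac43e_1e_2\left(F_1+F_2\right).
\label{w}
\end{equation}
The second term of (\ref{main}) is the known one-loop mixing~\cite{DO,MRS}.
For SU($N$) the color sum is $\sum_{a,b,c}w(ab,bc)$, where the label $ab$
carries the differences of the $a$th and $b$th eigenvalues of $B$ and $q$.

The expansion applies when the eigenvalue gaps are large compared with $g$. The
next term is then of order $g^3$, from the screening of the neutral static $A_0$
modes. If eigenvalues coincide exactly, (\ref{main}) is instead the matching
coefficient of the dimensionally reduced theory of the unbroken subgroup.

\section{Two-loop graphs}

We work in the background Feynman gauge~\cite{Abbott}, in $d=3-2\epsilon$
spatial dimensions, with $A_0=2\pi Tq$. The difference between this background
and the eigenvalues of $L$ is accounted for in the next section.

Let $\Pi_\mu=-iD_\mu$, so that $[\Pi_\mu,\Pi_\nu]=ie\varepsilon_{\mu\nu}$, where
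$\varepsilon$ is the unit antisymmetric tensor of the $(1,2)$ plane. Put
$\Sigma=i\varepsilon$. The ghost propagator is $\Delta=1/\Pi^2$, and the gluon
propagator is
\begin{equation}
\cD=(\Pi^2+2e\Sigma)^{-1}=(1+u\Sigma+u^2\Sigma^2+\cdots)\Delta ,
\end{equation}
where $u$ is $-2e$ times the operation that raises the power of $\Delta$ by one.
We write $I_j=\int_p(p^2+m^2)^{-j}$, so that
\begin{equation}
J\equiv I_2=\frac{\Gamma(2-d/2)}{(4\pi)^{d/2}}|m|^{d-4},\qquad
I_{j+1}=\frac{2j-d}{2jm^2}I_j,\qquad
\Delta(0)=I_1-\tfrac13e^2I_3+\cdots .
\end{equation}
The last relation follows from the factor $es/\sinh es$ in the heat kernel.

Each propagator is a phase times a function of the separation $r$. The phases
cancel in the vacuum graphs because $e_1+e_2+e_3=0$. A covariant derivative at
the first or second vertex then acts on line $i$ as
$\Pi_i^\pm=P_i\pm e_i\rho$, with $P_i=(m_i,p_i)$, $p_i=-i\nabla_i$ and
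$\rho_\mu=\varepsilon_{\mu\nu}r_\nu/2$. The vertices are
$gf^{abc}(D_\mu a_\nu)^aa_\mu^ba_\nu^c$,
$\frac14g^2(f^{abc}a^b_\mu a^c_\nu)^2$ and
$gf^{abc}(D_\mu\bar c)^aa^b_\mu c^c$. They give
$\Omega_2=g^2\sum|f_{123}|^2\,T^2\sum_{n_1,n_2}W$, with $m_1+m_2+m_3=0$,
$\Pi_{ij}=\Pi_i-\Pi_j$ and
\begin{align}
W={}&\tfrac14\left[\tr\cD_1\tr\cD_2+\tr\cD_1\cD_2^T-2\tr\cD_1\cD_2\right]_{r=0}
\nonumber\\
&-\int d^dr\,\Big\{\tfrac14\tr(\cD_1\cD_2^T)\,\Pi^+_{12}\cdot\cD_3\cdot\Pi^-_{12}
+\tfrac12\Pi^+_{12}\cdot\cD_3\cD_2^T\cD_1\cdot\Pi^-_{23}
+\tfrac12\Pi^+_1\cdot\cD_3\cdot\Pi^-_2\,\Delta_1\Delta_2\Big\}.
\label{graphs}
\end{align}
Each $\Pi_i$ acts on line $i$, and the Jacobi identity was used in the first
line. The sums are symmetric in the three lines, so we may relabel them. We
write $\simeq$ for equality up to relabeling.

The scalar propagators are symmetric under rotations of the $(1,2)$ plane. To
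the order needed, and after averaging over the direction of $r$, only three
symmetric bilinears occur:
\begin{align}
X_{ij}&=\Pi_i^+\cdot\Pi_j^-=P_i\cdot P_j-e_ie_j\,r^2/2d,\nonumber\\
Y_{ij}&=\Pi_i^+\cdot\Sigma\cdot\Pi_j^-
=(e_j\,r\cdot\nabla_i+e_i\,r\cdot\nabla_j)/d+\delta_{ij}e_i,\\
Z_{ij}&=\Pi_i^+\cdot\Sigma^2\cdot\Pi_j^-=2\,p_i\cdot p_j/d .\nonumber
\end{align}
Let the index $k$ stand for $\Pi_{12}$. Under the integral $\sum_i\Pi^\pm_i=0$,
so each of these bilinears $Q$ obeys
\[
Q_{12}=\tfrac14(Q_{33}-Q_{kk}),\qquad
Q(\Pi_{13},\Pi_{32})=\tfrac14(Q_{kk}-9Q_{33}).
\]
Also $Q(\Pi_{12},\Pi_{23})\simeq-\frac12Q_{kk}$ when it multiplies a factor
symmetric in lines 1 and 2. The terms without $u$ combine into
$-\frac14(3d-1)X_{11}$, and $X_{11}\Delta_1=\delta(r)-e_1^2r^2\Delta_1/d$. With
$R=\int d^dr\,r^2\Delta_1\Delta_2\Delta_3$ we obtain, through order $B^2$,
\begin{align}
W\simeq{}&\left[\tfrac14(d-1)^2+d\,u_1^2-\tfrac32u_1u_2\right]\Delta_1\Delta_2\Big|_{r=0}
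+\frac{3d-1}{4d}e_1^2R\nonumber\\
&-\int d^dr\,\Big\{(u_1^2-\tfrac12u_1u_2)X_{kk}
+\tfrac14u_3\left[(d-2)Y_{kk}+5Y_{33}\right]\nonumber\\
&\qquad\qquad+u_3^2\left[\tfrac14(d-1)Z_{kk}-Z_{33}\right]
+\tfrac18u_1u_2\left[5Z_{kk}-9Z_{33}\right]\Big\}\Delta_1\Delta_2\Delta_3 .
\label{spin}
\end{align}

Let $[j_1j_2j_3]$ be the zero-field sunset integral with propagator powers
$j_i$. The $j$th power of a free propagator satisfies
$r\Delta^{(j)}=-2j\nabla\Delta^{(j+1)}$ and
$r\cdot\nabla\Delta^{(j)}=(2j-d)\Delta^{(j)}-2jm^2\Delta^{(j+1)}$. Hence, with
operators understood to act inside the integral,
\begin{gather}
R=-2\,r\cdot\nabla_1[211]=2(d-4)[211]+8m_1^2[311]=-4\,p_1\cdot p_2\,[221],
\label{Rid}\\
r\cdot(\nabla_2-\nabla_3)[211]=4\left\{[310]-[301]+(m_2^2-m_3^2)[311]\right\}.
\label{Qid}
\end{gather}
Let $\mathcal Q$ be (\ref{Qid}) multiplied by $e_1(e_2-e_3)$, and define
\begin{gather*}
\mathcal I=e_1^2[310],\qquad \mathcal J=e_1e_2[220],\qquad
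\mathcal A=e_1^2[211],\qquad \mathcal R=e_1^2R,\\
\mathcal T=e_1^2(m_2-m_3)^2[311],\qquad \mathcal U=e_1e_2m_3^2[221].
\end{gather*}
Using $p_i^2=P_i^2-m_i^2$ and $2P_1\cdot P_2=P_3^2-P_1^2-P_2^2$, the four terms
in the braces of (\ref{spin}) integrate to
\begin{align*}
&12\mathcal A+4\mathcal I+2\mathcal J, &&
\tfrac12(d-7)\mathcal A+\left[\tfrac52\mathcal R-(d-2)\mathcal Q\right]/d,\\
&\left[8(d-1)\mathcal I-(4d-2)\mathcal A+\mathcal R-2(d-1)\mathcal T\right]/d, &&
\left[4\mathcal U-4\mathcal J-\tfrac52\mathcal R\right]/d .
\end{align*}
The first line of (\ref{spin}) contributes
$[4d-\frac16(d-1)^2]\mathcal I-6\mathcal J+(3d-1)\mathcal R/4d$ at order $B^2$.
The total at this order is
\begin{align}
d\,W\simeq{}&-\tfrac16(d-1)(d^2-25d+48)\mathcal I-4(2d-1)\mathcal J
-\tfrac12(d^2+9d+4)\mathcal A\nonumber\\
&+\tfrac14(3d-5)\mathcal R+(d-2)\mathcal Q+2(d-1)\mathcal T-4\mathcal U .
\label{total}
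\end{align}

Sunset integrals whose masses add up to zero factorize into one-loop
integrals~\cite{DNS}, and the cases we need are quickly derived. Let
$\mathbf i^\pm$ shift $j_i$ by $\pm1$. Integration by parts gives
\begin{equation}
\big\{m_3(d-2j_1-j_3)+m_1(d-2j_3-j_1)
-m_3j_3\mathbf 3^+(\mathbf 1^--\mathbf 2^-)
-m_1j_1\mathbf 1^+(\mathbf 3^--\mathbf 2^-)\big\}[j_1j_2j_3]=0 .
\end{equation}
We apply this in turn to $[111]$, $[211]$ and $[311]$, eliminating the remaining
raised integral by
$\partial_{m_1}-\partial_{m_3}=-2(j_1m_1\mathbf 1^+-j_3m_3\mathbf 3^+)$.
Equation (\ref{Rid}) then gives $R$ and $[221]$. With
\[
x=\frac{m_2}{m_1},\qquad t=d-5,\qquad \kappa=\frac{d-4}{4(d-2)(d-5)(d-7)},
\]
the results are
\begin{align}
[111]&=\frac{2}{(d-2)(d-3)}\sum_{i<j}m_im_jJ_iJ_j,\nonumber\\
[211]&=\frac{J_1J_2[1+(d-4)x]+(2\leftrightarrow3)-J_2J_3}{(d-2)(5-d)},\nonumber\\
[311]&=\kappa\Big\{\frac{J_1J_2}{m_1^2}\Big[\frac2x+2t+t(t-1)x\Big]
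+(2\leftrightarrow3)+\frac{2J_2J_3}{m_2m_3}\Big\},\\
R&=8\kappa\sum_{i<j}J_iJ_j\Big(d-3+\frac{2m_i}{m_j}+\frac{2m_j}{m_i}\Big),\nonumber\\
[221]&=2\kappa\Big\{\frac{J_1J_2}{m_1m_2}\Big[(t+2)(t-1)+tx+\frac tx\Big]
-\sum_{i=1,2}\frac{J_iJ_3}{m_i^2}\Big(t+\frac{2m_i}{m_3}\Big)\Big\}.\nonumber
\end{align}
If $m_i=0$, the terms containing $J_i$ are absent, by continuation from large
$d$.

We relabel every product as $J_1J_2$ and eliminate $e_3$ and $m_3$. The
remaining symmetry gives $e_2^2x^k\simeq e_1^2x^{-k}$ and
$e_1e_2x^{-k}\simeq e_1e_2x^k$. Then
\[
\mathcal I=2\kappa\,t(t-2)\,e_1^2x^2J_1J_2,\qquad
\mathcal J=e_1e_2J_1J_2,\qquad
\mathcal A\simeq\frac{2[(d-4)e_1^2x-e_1e_2]}{(d-2)(5-d)}J_1J_2 .
\]
The other four structures have the following coefficients, in units of
$\kappa J_1J_2$:
\begin{equation}
\begin{array}{l|cccc}
 &\mathcal R&\mathcal Q&\mathcal T&\mathcal U\\ \hline
e_1^2x^{-1}&64&-32&8&0\\
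e_1^2&32(t+2)&-16(t+2)&4(t+2)&0\\
e_1^2x&64&16-8t(t+3)&2(t+2)(t+5)&8\\
e_1^2x^2&0&-16t&8t(t+1)&4t\\
e_1^2x^3&0&0&8t(t-1)&0\\
e_1e_2&16(t+2)&-32(t+2)&-8&4(t^2+2t-2)\\
e_1e_2x&64&-16(t+1)(t+2)&8&4t(t+3)\\
e_1e_2x^2&0&-32t&0&8t
\end{array}
\label{table}
\end{equation}

\section{Polyakov-loop constraint}

The Lagrange multipliers that fix the eigenvalues of $L$ are of order $g^0$. At
two loops they therefore only add $-\delta q\cdot\partial\Omega_1/\partial q$,
where $\Omega_1$ is the one-loop free energy and $\delta q$ is the one-loop
shift of the eigenvalues. This is the method of~\cite{Belyaev}, and we need both
factors in the magnetic field.

The propagator of $a_0$ is $\Delta$. Second-order perturbation theory for the
eigenvalues of $\Pi_0$ gives
\begin{equation}
2\pi T\,\delta q=\frac{g^2}{2}\sum_\alpha\alpha\;T\sum_n\frac{\Delta_\alpha(0)}{m_\alpha}.
\label{shift}
\end{equation}
The variance of the first-order shift is a scaleless integral and vanishes.
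Next, $\Omega_1=\sum_iT\sum_n\Lambda_i$, with
\begin{equation}
\partial_m\Lambda=m\left[\tr\cD-2\Delta\right]_{r=0}
=m\left[(d-1)I_1+\tfrac13(25-d)e^2I_3\right].
\end{equation}
The field-dependent part of $\Lambda$ is thus $-(25-d)e^2J/12$. Both Matsubara
sums are odd in the root, and
$\sum_3(|f_{\alpha\beta3}|^2-|f_{\alpha,-\beta,3}|^2)=-\alpha\cdot\beta$. The
constraint therefore adds
\begin{equation}
W_L=\frac{\Delta_1(0)}{m_1}\,\partial_{m_2}\Lambda_2
\label{WL}
\end{equation}
to $W$. Its part of order $B^2$ is
$\frac23\kappa(d-5)(d-7)\,e_1^2\,[(25-d)x-(d-1)x^3]J_1J_2$.

Adding this to (\ref{total}) and using (\ref{table}), we find
\begin{equation}
W+W_L\simeq\frac{\kappa}{d}\,J_1J_2
\Big[e_1^2\sum_{k=-1}^3a_kx^k+e_1e_2\sum_{k=0}^2c_kx^k\Big],
\label{final}
\end{equation}
\begin{align*}
a_{-1}&=32(d-1), & c_0&=-8(d-3)(4d^2-25d-3),\\
a_0&=16(d-1)(d-3), & c_1&=-16(d-1)(d^2-7d+8),\\
a_1&=-\tfrac23(d-1)(d^3-36d^2+203d-144), & c_2&=-32(d-1)(d-5),\\
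a_2&=-\tfrac13(d-1)(d-5)(d^3-32d^2+175d-96),\\
a_3&=-\tfrac23(d-1)(d-5)(d^2-31d+144).
\end{align*}

The two Matsubara sums now separate into Hurwitz zeta functions. As
$\epsilon\to0$,
\begin{equation}
(4\pi)^2\mu^{2\epsilon}\,T\sum_nJ\,\Big(\frac{m}{2\pi T}\Big)^k=
\begin{cases}S_k(q),&k\neq0,\\ 1/\epsilon+\ell(q),&k=0.\end{cases}
\end{equation}
In the same limit
\begin{gather*}
\frac\kappa d\,(a_{-1},a_1,a_2,a_3,c_1,c_2)=\tfrac13(-2,7,-7,-5,-4,-4),\\
\frac\kappa d\,(a_0,c_0)=\left(\tfrac23,7\right)\epsilon+O(\epsilon^2),\qquad
\frac\kappa d\left(a_0-\tfrac12c_0\right)
=-\tfrac{17}{6}\epsilon-\tfrac{341}{36}\epsilon^2+O(\epsilon^3).
\end{gather*}
In the terms independent of $q$ we use
$\sum|f|^2e_1^2=-2\sum|f|^2e_1e_2=C_A^2B^2$. The poles are independent of $q$,
and they cancel against those of the bare coupling,
\[
\frac{\mu^{2\epsilon}}{g_B^2}=\frac1{g^2}+\frac{11C_A}{3(4\pi)^2\epsilon}
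+\frac{17g^2C_A^2}{3(4\pi)^4\epsilon}.
\]
The finite remainder is (\ref{main}) with (\ref{w}), which completes the
derivation.

Known limits provide checks. The pole reproduces the two-loop beta function. At
$q=0$ the two-loop constant in $2V_{\rm mix}/B^2$ is
$-(341-20\zeta(3))g^2C_A^2/[18(4\pi)^4]$, as in~\cite{LS}. At $B=0$ the $q$-dependent
part of (\ref{graphs}) plus (\ref{WL}) for SU(2) is $-5g^2C_A/(4\pi)^2$ times
that of $\Omega_1$, as in~\cite{Belyaev,DGK}.

The terms with odd $k$ are invisible at $q=0$. They can be tested by letting the
static mass $m$ of one root become small, because the singular terms are then
dictated by a three-dimensional SU(2) theory. The constraint fixes
$\int\tr A_0^2$ in this SU(2), so the Debye mass term cannot contribute and the
power $m^{d-6}$ must cancel. In SU(3) the light modes are neutral under the
commuting U(1). This forbids terms $m^{d-5}B^3B^8$ and $m^{d-4}B^8B^8$, where
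$B^3$ and $B^8$ are the two Cartan components. Expanding the non-static sums in
$m$, the three conditions read
\begin{equation}
2a_2-c_2=(d-1)a_3,\qquad 2c_1-(d-2)c_2=2a_{-1},\qquad 2a_0=(d-3)a_{-1}.
\label{check1}
\end{equation}
Finally, for gauge group SU(2) the term $m^{d-4}$ must follow from the static
part of $\Omega_1$ by the shift of the vector mass
\[
\delta\ln m^2=2g^2\Big[-\frac{d^2-5d+28}{6}+\frac{25-d}{6}+\frac{2(d-3)}{d-2}\Big]
T\sum_{n\ne0}J .
\]
The three contributions are the one-loop normalizations of
$(D_iA_0)^2$~\cite{GMS}, of $F_{ij}^2$, and of the eigenvalue (\ref{shift}). This
requires
\begin{align}
&3a_0-2c_0-(d-3)(a_1+a_{-1}-c_1)
+\tfrac16(d-2)(d-3)\left[3(a_2-c_2)-(d-1)a_3\right]\nonumber\\
&\qquad=\tfrac1{18}\,d(d+2)(d-3)(d-5)^2(d-7)(25-d).
\label{check2}
\end{align}
The coefficients of (\ref{final}) satisfy (\ref{check1}) and (\ref{check2})
identically in $d$.

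\section{Trace anomaly}

We specialize to SU(3) and choose $\bar\mu=4\pi Te^{-\gamma}$, so that
$\ell(0)=0$. Write
\begin{equation}
V_{\rm mix}=\frac{B^2}{2}\Big[\frac1{g^2}+\frac{K_1}{(4\pi)^2}
+\frac{g^2K_2}{(4\pi)^4}\Big].
\label{K}
\end{equation}
Let $2\pi\nu_i$ be the gaps between adjacent eigenphases of $L$. They satisfy
$\nu_1+\nu_2+\nu_3=1$ and are related to $\Phi$ by
\begin{equation}
9\bar\Phi\Phi=3+2\sum_i\cos2\pi\nu_i,\qquad
1-6\bar\Phi\Phi+4(\Phi^3+\bar\Phi^3)-3(\bar\Phi\Phi)^2
=\tfrac{64}{27}\prod_i\sin^2\pi\nu_i .
\label{gaps}
\end{equation}
To compare with (\ref{ansatz}) we average over the direction of $B$ in the Cartan
plane, which replaces $e_1e_2$ by $\alpha_1\cdot\alpha_2B^2/2$. With
$\varpi=\nu_1\nu_2\nu_3$, Eq.~(\ref{main}) gives
\begin{align}
K_1={}&-1-\tfrac{11}3\sum_i\ell(\nu_i),\nonumber\\
K_2={}&-\tfrac{341}2+\sum_i\Big\{-\tfrac{106}3\ell(\nu_i)
+\left(\tfrac{50}3\nu_i-6\right)S_{-1}(\nu_i)
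+\tfrac13\Big[5-11\nu_i(1-\nu_i)-\frac{10\varpi}{\nu_i}\Big]S_{-2}(\nu_i)\nonumber\\
&\qquad\qquad\quad
+\tfrac53\left[2\varpi-\nu_i(1-\nu_i)(1-2\nu_i)\right]S_{-3}(\nu_i)\Big\}.
\label{K2}
\end{align}
Both functions are center symmetric and analytic near $\Phi=0$, so they
determine every $G_i$.

Put $\nu_i=\frac13+\delta_i$ and $s_k=S_{-k}(\frac13)$. Up to constants and
fourth-order terms,
\begin{align*}
K_1&=-\tfrac{11}3s_2\sum\delta_i^2+\tfrac{11}3s_3\sum\delta_i^3,\\
K_2&=\left(-\tfrac{190}3s_2-s_3+\tfrac23s_4\right)\sum\delta_i^2
+\left(\tfrac{253}3s_3-\tfrac{50}9s_4+\tfrac{20}{27}s_5\right)\sum\delta_i^3 .
\end{align*}
Here $s_2=26\zeta(3)$, $s_3=76.142$, $s_4=242\zeta(5)$ and $s_5=717.74$. To the
same order (\ref{gaps}) gives
\[
\sum\delta_i^2=\frac9{2\pi^2}\left[\bar\Phi\Phi-\tfrac12(\Phi^3+\bar\Phi^3)\right],
\qquad
\sum\delta_i^3=\frac{9\sqrt3}{8\pi^3}(\Phi^3+\bar\Phi^3).
\]
With the normalization $\chi^4=B^2/2$ we obtain
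\begin{equation}
G_1=-0.331\,(1+0.104\,g^2),\qquad G_2=0.277\,(1+0.113\,g^2).
\label{G}
\end{equation}
The sign of $G_1$ is opposite to that of the fit in~\cite{Sasaki,SMR}, and $G_2$
is almost as large. Since $\ell$ is convex, $K_1$ has its maximum at $\Phi=0$.
At leading order the direction-averaged field therefore favors every
$\Phi\neq0$ over $\Phi=0$, and the two-loop term strengthens this effect near
$\Phi=0$.

The same formula supplies the matching to the magnetic theory at $\Phi\ne1$.
Suppose that two eigenvalues coincide and the third is a phase $2\pi\nu$ away,
so that an SU(2) is unbroken. Its three-dimensional coupling $g_3^2$ sets the
scale of the spatial string tension and of $\langle H\rangle$. Taking $B$ in
this SU(2), we find that $T/g_3^2$ is the bracket in (\ref{K}) with
$K_1=-1-\frac{11}3\ell$ and
\begin{equation}
K_2=-\tfrac{341}2-\tfrac{100}3\ell+\tfrac{40}9\zeta(3)(1-3S_2)
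-\tfrac{19}3S_1S_{-1}+\tfrac1{18}(13-102S_2)S_{-2}+5S_3S_{-3},
\end{equation}
all functions being evaluated at $\nu$. As at $\Phi=1$~\cite{LS}, this is the
coupling of the reduced theory that still contains the static $A_0$.

In a magnetic field the transverse pressure is $B\partial_B\Omega-\Omega$, so
the trace anomaly at fixed $\Phi$ is $I=(4-T\partial_T-2B\partial_B)\Omega$. The
functions $K_1$ and $K_2$ do not depend on $T$, while
$T\partial_Tg^{-2}=2(b_0+b_1g^2+b_2g^4+\cdots)$ with $b_0=11/(4\pi)^2$,
$b_1=102/(4\pi)^4$ and $b_2=2857/[2(4\pi)^6]$~\cite{TVZ}. The magnetic part of
the anomaly is therefore
\begin{equation}
I_B=-B^2\Big\{b_0+b_1g^2+\Big[b_2-\frac{b_0K_2(\Phi)}{(4\pi)^4}\Big]g^4
+O(g^5)\Big\}.
\label{anomaly}
\end{equation}
The one-loop mixing has dropped out. The scale invariance assumed in
(\ref{ansatz}) thus holds at one loop and is broken by $K_2$. Near $\Phi=0$ the
Polyakov-loop dependence is
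\begin{equation}
I_B(\Phi)-I_B(0)=-b_0g^4B^2
\left[0.0345\,\bar\Phi\Phi-0.0313\,(\Phi^3+\bar\Phi^3)+\cdots\right].
\end{equation}

One may follow~\cite{Sasaki,SMR} and replace $B^2$ by the condensate
$c_Hg^8T^4$. This is a mean-field step, which we do not derive.
Equation~(\ref{anomaly}) then gives $-b_0c_Hg^8T^4$, with Polyakov-loop
corrections of relative order $g^4$. The magnetic term of order $g^4T^4$ found
in that model has no counterpart here. This agrees with the power counting of
dimensional reduction, in which the magnetic sector enters $I$ at order $g^8$.

\section{Summary}

We have derived the mixing between the Polyakov loop and the chromomagnetic
field at two loops, Eq.~(\ref{main}). It extends the one-loop result by one
order, and the two-loop magnetic coupling from $\Phi=1$ to arbitrary Polyakov
loop. For SU(3) it replaces the unknown coefficients of the mixing potential by
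Eqs.~(\ref{K2}) and (\ref{G}). It also gives the magnetic trace anomaly through
order $g^4B^2$, where the Polyakov loop first appears.

These are weak-coupling results for a weak field at fixed $\Phi$. They do not
extend the equilibrium series at $\Phi\simeq1$, and they do not derive the
plateau of $I/T^2$. They fix the high-temperature form that a model of the
electric and magnetic sectors must approach.

\begin{thebibliography}{99}
\bibitem{Linde} A.~D.~Linde, Phys. Lett. B \textbf{96}, 289 (1980);
D.~J.~Gross, R.~D.~Pisarski and L.~G.~Yaffe, Rev. Mod. Phys. \textbf{53}, 43
(1981).
\bibitem{Agasian} N.~O.~Agasian, Phys. Lett. B \textbf{562}, 257 (2003).
\bibitem{Sasaki} C.~Sasaki, \emph{Interplay between chromoelectric and
chromomagnetic gluons in Yang-Mills thermodynamics}, proceedings of the
International Conference on New Frontiers in Physics 2013.
\bibitem{SMR} C.~Sasaki, I.~Mishustin and K.~Redlich, arXiv:1308.3635.
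\bibitem{Sannino} F.~Sannino, Phys. Rev. D \textbf{66}, 034013 (2002).
\bibitem{g6} K.~Kajantie, P.~Navarrete, R.~Paatelainen, L.~Sandbote,
Y.~Schr\"oder, K.~Sepp\"anen and A.~Vuorinen, arXiv:2610.23675;
M.~Chala, L.~Gil and J.~L\'opez Miras, arXiv:2610.23676.
\bibitem{DO} D.~Diakonov and M.~Oswald, Phys. Rev. D \textbf{68}, 025012 (2003);
hep-ph/0403108.
\bibitem{MRS} E.~Meg\'ias, E.~Ruiz Arriola and L.~L.~Salcedo, Phys. Rev. D
\textbf{69}, 116003 (2004).
\bibitem{LS} M.~Laine and Y.~Schr\"oder, JHEP \textbf{03}, 067 (2005).
\bibitem{Belyaev} V.~M.~Belyaev, Phys. Lett. B \textbf{254}, 153 (1991);
C.~P.~Korthals Altes, Nucl. Phys. B \textbf{420}, 637 (1994).
\bibitem{DGK} A.~Dumitru, Y.~Guo and C.~P.~Korthals Altes, Phys. Rev. D
\textbf{89}, 016009 (2014).
\bibitem{BS} M.~Bordag and V.~Skalozub, Eur. Phys. J. C \textbf{82}, 390 (2022).
\bibitem{Abbott} L.~F.~Abbott, Nucl. Phys. B \textbf{185}, 189 (1981).
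\bibitem{DNS} A.~I.~Davydychev and Y.~Schr\"oder, arXiv:2210.10593;
A.~I.~Davydychev, P.~Navarrete and Y.~Schr\"oder, arXiv:2312.17367.
\bibitem{GMS} I.~Ghi\c{s}oiu, J.~M\"oller and Y.~Schr\"oder, arXiv:1509.08727,
Eq.~(A.2).
\bibitem{TVZ} O.~V.~Tarasov, A.~A.~Vladimirov and A.~Yu.~Zharkov, Phys. Lett. B
\textbf{93}, 429 (1980).
\end{thebibliography}

\end{document}
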